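\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsfonts,amsmath,mathrsfs}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Large gaps when zeros may leave the critical line]{Large gaps between zeros of the Riemann zeta-function when the zeros may leave the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bui proved on the Generalized Riemann Hypothesis that infinitely many gaps between zeros of $\zeta(s)$ exceed $3.033$ times the average spacing. We obtain this from a hypothesis which does not place any zero on the critical line. If almost all zeros $\beta+i\gamma$ satisfy $|\beta-\frac12|\le4/\log\gamma$, then a positive proportion of the gaps between consecutive ordinates exceed $3.1$ times the average. This follows from an unconditional dichotomy, which also holds in short intervals.
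\end{abstract}
\maketitle

\section{Introduction}

Let $\rho=\beta+i\gamma$ run over all the nontrivial zeros of $\zeta(s)$, on or off the critical line, counted with multiplicity. If $\gamma'$ is the ordinate following $\gamma>0$, put
\[
\delta(\gamma)=(\gamma'-\gamma)\frac{\log\gamma}{2\pi},\qquad \lambda=\limsup_{\gamma\to\infty}\delta(\gamma).
\]
The mean of $\delta(\gamma)$ is $1$, and since the work of Montgomery \cite{M} it has been expected that $\lambda=\infty$. Bui \cite{B} proved that $\lambda>3.033$ on the Generalized Riemann Hypothesis (GRH). We show that gaps of this size require much less than the Riemann Hypothesis (RH).

\begin{theo}\label{t1}
Suppose that all but $o(T\log T)$ of the zeros with $0<\gamma\le T$ satisfy
\[
|\beta-\tfrac12|\le\frac{4}{\log\gamma}.
\]
Then $\delta(\gamma)>3.1$ for a positive proportion of the ordinates. In particular $\lambda\ge3.1$.
\end{theo}

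The region allowed here is wider than the average gap $2\pi/\log\gamma$, and nothing is assumed about the position of the remaining zeros. Theorem \ref{t1} is a consequence of the first case of the following unconditional result.

\begin{theo}\label{t2}
Let $(\theta,C,c)$ be one of
\[
(1,\,4,\,3.1),\quad(1,\,2,\,3.3),\quad(1,\,2\pi,\,2.75),\quad(1,\,14,\,2),\quad(\tfrac{15}{16},\,1,\,3.04).
\]
There is $\kappa>0$ such that, for every large $T$, at least $\kappa T^\theta\log T$ zeros with $T\le\gamma\le T+T^\theta$ satisfy
\begin{equation}\label{alt}
\delta(\gamma)>c\qquad\text{or}\qquad|\beta-\tfrac12|>\frac{C}{\log T}.
\end{equation}
\end{theo}

Unconditionally one knows that $\lambda>1$, by work of Selberg and Fujii. An explicit bound, extremely close to $1$, is given in \cite{STT}. On RH the bounds $1.9$, $1.9799$ and $2.337$ were found by Mueller \cite{Mu}, Montgomery and Odlyzko \cite{MO}, and Conrey, Ghosh and Gonek \cite{CGG1}. On GRH these were followed by $2.68$ \cite{CGG2}, by the results of Ng \cite{Ng} and Bui \cite{B}, and by $3.072$ \cite{FW}. Hall \cite{H} and Bui and Milinovich \cite{BM} obtained $2.63$ and $3.18$ unconditionally for gaps between zeros \emph{on the critical line}. Such a gap may contain ordinates of other zeros, and these results are converted into bounds for $\lambda$ by assuming RH. The best published constant that we know of is $\lambda>3.638$, proved on RH by Durkan and Pearce-Crump \cite{DP}. For positive proportions on RH, see \cite{CGGGH}.

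We follow the method of Montgomery and Odlyzko. One counts zeros in a window by the explicit formula, and looks for a weight $|f|^2$ under which the mean count is less than $1$. As in \cite{DP}, our $f$ is a sum over reduced fractions $m/n$. We discard the small primes, as is done there for small gaps. Without RH two difficulties arise.

First, a zero off the line enters the explicit formula through a complex value of the test function, and may be counted negatively. Tsang \cite{T2} obtained kernels with non-negative real part in a strip by dividing the Fourier transform by a hyperbolic cosine. Such kernels were applied to pair correlation in \cite{BGST}, for zeros confined to a narrow box; see also \cite{GS}. We need more, because a pair of zeros off the line must count at least as much as one zero on it. This is achieved by dividing by $2\cosh(C\alpha)-1$.

Secondly, the mean value might come entirely from the neighbourhoods of a few distant zeros. To exclude this we need a moment of $f$ beyond the second, although $f$ already uses the whole range of the mean value theorem. We therefore restrict $m$ and $n$ by a condition of Schinzel--Szekeres type \cite{SS}. This gives a moment of order $2+\varepsilon$ unconditionally, at very small numerical cost.

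\begin{rem}
The improvement lies in the hypothesis, the frequency of the gaps and their location. If RH is assumed, the constant of \cite{DP} is larger than ours. We do not prove that $\lambda=\infty$, nor that $\lambda>3.033$ unconditionally. By Selberg's density theorem the proportion of zeros with $|\beta-\frac12|>C/\log T$ decays exponentially in $C$, but we cannot show that it is less than the proportion supplied by Theorem \ref{t2}.
\end{rem}

\section{Main lemmas}

Fix $\frac12<\theta\le1$, $C>0$ and $c>1$. Write $H=T^\theta$ and $L=\log T$. We use the variable $x=tL/2\pi$, in which $[T,T+H]$ becomes an interval $J$ of length $U=HL/2\pi$. Let $J'$ be the middle third of $J$. For a zero $\rho$ put
\[
x_\rho=\frac{\gamma L}{2\pi},\qquad y_\rho=\frac{(\beta-\frac12)L}{2\pi},
\]
and call $\rho$ \emph{exceptional} if $|y_\rho|>b:=C/2\pi$. The Fourier transform is $\widehat g(\alpha)=\int g(x)e^{-2\pi i\alpha x}dx$. Implied constants may depend on all fixed parameters.

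Fix an even Schwartz function $k_0\ge0$ of integral $1$ with $\widehat{k_0}$ supported in $[-1,1]$. For a parameter $R\ge1$, define an even entire function $\varphi$ by
\[
\widehat\varphi(\alpha)=\Phi(\alpha)\widehat{k_0}(\alpha/R),\qquad \Phi(\alpha)=\frac{\sin\pi c\alpha}{\pi\alpha\,(2\cosh C\alpha-1)},
\]
and let
\[
X(x)=\frac2L\sum_{l}\frac{\Lambda(l)}{\sqrt l}\,\widehat\varphi\Big(\frac{\log l}{L}\Big)\cos(t\log l).
\]

For a multiset $\Pi\subset(0,1]$ with finite sum $\Sigma(\Pi)$, put
\[
\|\Pi\|=\sup_{v\in\Pi}\Big(\frac v2+\sum_{v'\in\Pi,\ v'\ge v}v'\Big),\qquad\|\emptyset\|=0.
\]
Call $\Pi$ \emph{admissible} if $\|\Pi\|\le1$. In that case $\Sigma(\Pi)\le1$, and every sub-multiset is admissible. Let $Q(u)=1+10u+40u^2$. Define $q(\Pi)=Q(1-\Sigma(\Pi))$ for admissible $\Pi$, and $q(\Pi)=0$ otherwise.

Take parameters $\vartheta,\eta>0$ with $1/\eta\in\mathbb N$ and
\begin{equation}\label{len}
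2\vartheta+3\eta<\theta.
\end{equation}
For a prime $T^{\vartheta\eta}<p\le T^\vartheta$, let $v(p)$ be $\log p/(\vartheta L)$ rounded up to a multiple of $\eta^2$. If $m$ is a product of $\omega(m)$ distinct such primes, let $\Pi(m)$ be the multiset of the $v(p)$ with $p\mid m$, and put $a(m)=3^{\omega(m)}q(\Pi(m))$. For other $m$ put $a(m)=0$. If $a(m)\ne0$, then $\omega(m)\le1/\eta$ and
\begin{equation}\label{size}
T^{\vartheta(\Sigma(\Pi(m))-\eta)}\le m\le T^{\vartheta\Sigma(\Pi(m))}\le T^\vartheta.
\end{equation}
Finally, with $k(x)=\eta k_0(\eta x)$, set
\[
f(x)=\sum_{(m,n)=1}\frac{a(m)a(n)}{\sqrt{mn}}\Big(\frac mn\Big)^{it},\qquad \Psi=k*\big((X-c+1)|f|^2\big).
\]

The first two lemmas say that $\Psi$ cannot concentrate on a small set, and that it has positive mean. Both are unconditional.

\begin{lemm}\label{moment}
There is $r>1$ such that the integrals of $|f|^{2r}$ and $|\Psi|^r$ over any interval of length $U$ are $O(U)$.
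\end{lemm}

To state the second, define
\[
I(u,w)=\int_0^1\frac{\sin(\pi uv/2)}{\pi uv/2}\,\frac{D(v)}{2\cosh(wv/2)-1}\,dv,
\]
where
\[
D(v)=\tfrac1{579}(1-v)^9\,(579+1714v+1498v^2-2160v^3+800v^4).
\]

\begin{lemm}\label{mean}
Suppose that
\begin{equation}\label{crit}
I(\theta c,\theta C)>\frac{c-1}{6\theta c}+\frac1{5000}.
\end{equation}
Then $R$, $\vartheta$ and $\eta$ can be fixed so that $\int_{J'}\max(\Psi,0)\,dx\gg U$ for all large $T$.
\end{lemm}

The last lemma brings in the zeros.

\begin{lemm}\label{small}
Suppose that, along some sequence $T\to\infty$, only $o(U)$ zeros with $x_\rho\in J$ satisfy \eqref{alt}. Then along this sequence, for each fixed $\varepsilon>0$, the set of $x\in J'$ with $\Psi(x)>\varepsilon$ has measure $o(U)$.
\end{lemm}

These are proved in Sections 5, 6 and 7, and the theorems are deduced in Section 8.

\section{Initial manipulations for Lemma \ref{small}}

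Since $\widehat\varphi$ is smooth and supported in $[-R,R]$, integration by parts gives
\begin{equation}\label{decay}
\varphi(x+iy)\ll_B e^{2\pi R|y|}(1+|x|)^{-B}
\end{equation}
for every $B>0$. The choice of $\Phi$ is explained by the next lemma.

\begin{lemm}\label{kernel}
On the real line $\varphi=\one_{[-c/2,c/2]}*K$, where $K$ is an even probability density. Moreover
\[
2\Re\,\varphi(x+iy)\ge\varphi(x)\ge0\qquad(x\in\mathbb R,\ |y|\le b).
\]
\end{lemm}

\begin{proof}
The even function $2\cosh z-1$ has order one and only imaginary zeros. It therefore equals $\prod_n(1+z^2/s_n^2)$ with $s_n>0$. With $\tau=y/b\in[-1,1]$ we get
\[
\frac{2\cosh2\pi y\alpha-1}{2\cosh C\alpha-1}=\prod_n\Big(\tau^2+\frac{1-\tau^2}{1+C^2\alpha^2/s_n^2}\Big).
\]
Each factor is the Fourier transform of an even probability measure, and the product converges locally uniformly. By L\'evy's continuity theorem the product is the transform of an even probability measure $\mu_y$.

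The transform of $x\mapsto2\Re\,\varphi(x+iy)-\varphi(x)$ is $(2\cosh2\pi y\alpha-1)\widehat\varphi(\alpha)$. Hence this function is the convolution of $\one_{[-c/2,c/2]}$, $Rk_0(Rx)$ and $\mu_y$, and so is non-negative. The case $y=0$ gives the first assertion.
\end{proof}

We apply the Guinand--Weil explicit formula (see \cite[Theorem 5.12]{IK}) to a translate of $\varphi$. For $x\in J$ the terms from the pole are negligible by \eqref{decay}. The gamma factor contributes $\widehat\varphi(0)+O(1/L)$ by Stirling's formula. Thus
\begin{equation}\label{explicit}
\sum_\rho\varphi(x_\rho-iy_\rho-x)=c-X(x)+O(1/L)\qquad(x\in J).
\end{equation}

Let $N_1(x)$ be the part of this sum coming from exceptional zeros. Let $\mathscr Z$ be the set of distinct values of $x_\rho$ for the other zeros, and let $E$ be the set of real numbers at distance more than $c/2$ from $\mathscr Z$.

By Lemma \ref{kernel}, every non-exceptional term has non-negative real part. Each $\xi\in\mathscr Z$ comes from a zero on the line or from a pair $\rho$, $1-\overline\rho$, and in both cases it contributes at least $\varphi(\xi-x)$. Also
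\[
\sum_{\xi\in\mathscr Z}\varphi(\xi-x)=\int K(x-w)\,\#\{\xi\in\mathscr Z:|\xi-w|\le c/2\}\,dw\ge1-K*\one_E(x).
\]
Therefore \eqref{explicit} gives
\begin{equation}\label{point}
X(x)-c+1\le|N_1(x)|+K*\one_E(x)+O(1/L)\qquad(x\in J).
\end{equation}

\section{Auxiliary lemmas}

We quote two unconditional results. The first is due to Selberg \cite[Theorem 1]{S}. The second goes back to Fujii \cite{F}, and in this form is contained in \cite[Theorem 4]{T1}. As usual $S(t)=\pi^{-1}\arg\zeta(\frac12+it)$.

\begin{lemm}\label{quoted}
Let $H=T^\theta$ with $\frac12<\theta\le1$ fixed.

\emph{(i)} Uniformly for $\frac12\le\sigma\le1$, the number of zeros with $\beta>\sigma$ and $T\le\gamma\le T+H$ is $O\big(H(H/\sqrt T)^{-(\sigma-1/2)/2}L\big)$.

\emph{(ii)} Uniformly for $0<h<1$,
\[
\int_T^{T+H}|S(t+h)-S(t)|^2dt\ll H\log(2+hL).
\]
\end{lemm}

By (i) and the symmetry of the zeros, for any fixed $\nu<\pi(\theta-\frac12)$,
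\begin{equation}\label{selberg}
\sum_{x_\rho\in J}e^{\nu|y_\rho|}\ll U.
\end{equation}

Our sums over $m$ will be described by the Poisson process $\mathscr P$ on $(0,1]$ with intensity $9\,dv/v$. We use Mecke's formula
\[
\E\sum_{v\in\mathscr P}G(\mathscr P,v)=9\int_0^1\E\,G(\mathscr P\cup\{v\},v)\frac{dv}v,
\]
and its version for several points \cite[Chapter 4]{LP}. Write $\Sigma=\Sigma(\mathscr P)$, $F(y)=\PP(\Sigma\le y)$ and $\kappa_0=F(1)>0$. There is no point above $v$ with probability $v^9$. The sum of the points below $v$ is independent of the points above $v$, and is distributed as $v\Sigma$.

Mecke's formula gives $\E\,\Sigma g(\Sigma)=9\int_0^1\E\,g(\Sigma+v)\,dv$ for test functions $g$. That is, $yF'(y)=9(F(y)-F(y-1))$, or $(y^{-9}F(y))'=-9y^{-10}F(y-1)$. It follows that
\begin{equation}\label{F1}
F(y)=\kappa_0y^9\quad(0\le y\le1),\qquad F(y)\le\kappa_0y^9\quad(y\ge1),
\end{equation}
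and then that
\begin{equation}\label{F2}
\frac{F(3)}{3^9\kappa_0}\ge1-9\int_1^3\Big(1-\frac1y\Big)^9\frac{dy}y\ge1-\frac{27}{10}\Big(\frac23\Big)^{10}>0.95.
\end{equation}

\begin{lemm}\label{bad}
Let $\mathscr B$ be the event that $\Sigma\le1$ but $\mathscr P$ is not admissible. Then $\Sigma>\frac23$ on $\mathscr B$, and $\PP(\mathscr B)<4.81\cdot10^{-5}\kappa_0$.
\end{lemm}

\begin{proof}
On $\mathscr B$ there is $j\ge1$ with the following property. The $j$ largest points $v_1,\dots,v_j$ all exceed $2u$, where $u=1-v_1-\dots-v_j\ge0$, and the other points have sum at most $u$. In particular $1-\Sigma\le u<\frac13$.

Given $v_1,\dots,v_j$ with minimum $v$, the probability that an independent copy of $\mathscr P$ has no point above $v$ and has sum at most $u$ is $v^9F(u/v)=\kappa_0u^9$. Hence
\[
\PP(\mathscr B)\le\kappa_0\sum_{j\ge1}\frac{9^j}{j!}\int_{v_1,\dots,v_j>2u\ge0}u^9\,\frac{dv_1\cdots dv_j}{v_1\cdots v_j}.
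\]
Insert the factor $1=(v_1+\dots+v_j)/(1-u)$, use symmetry, and replace the variable $v_j$ by $u$. The other variables then have sum at most $1-3u$, so
\[
\PP(\mathscr B)\le\kappa_0\int_0^{1/3}\frac{9u^9}{1-u}\,\frac{w(u)}{(2u)^9}\,du,
\]
where $w(u)$ is the probability that the points above $2u$ have sum at most $1-3u$.

The points below $2u$ have sum at most $6u$ with probability $F(3)$. By independence, $w(u)F(3)\le F(1+3u)$. Now \eqref{F1} and \eqref{F2} give
\[
\frac{\PP(\mathscr B)}{\kappa_0}\le\frac{27}{2}\cdot\frac{1}{0.95\cdot6^9}\int_0^{1/3}(1+3u)^9du=\frac{460.35}{0.95\cdot6^9}<4.81\cdot10^{-5}.\qedhere
\]
\end{proof}

\begin{lemm}\label{ratio}
If \eqref{crit} holds, then
\[
6\theta\int_0^1\Phi(\theta v/2)\,\E\big[q(\mathscr P)q(\mathscr P\cup\{v\})\big]dv>(c-1)\,\E\,q(\mathscr P)^2.
\]
\end{lemm}

\begin{proof}
Define $q_0$ like $q$, with admissibility replaced by the condition $\Sigma(\Pi)\le1$. By \eqref{F1} and direct integration,
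\[
\E\big[q_0(\mathscr P)q_0(\mathscr P\cup\{v\})\big]=\kappa_0\int_0^{1-v}9y^8Q(1-y)Q(1-y-v)\,dy=\kappa_1D(v),
\]
where $\kappa_1=\frac{1737}{143}\kappa_0=\E\,q_0(\mathscr P)^2\ge\E\,q(\mathscr P)^2$. With $q_0$ in place of $q$, the integral in the lemma would therefore equal $c\kappa_1I(\theta c,\theta C)$.

Admissibility passes to subsets, so the two integrands differ only when $\mathscr P\cup\{v\}$ lies in $\mathscr B$. Since $|\Phi|\le c$, Mecke's formula and Lemma \ref{bad} bound the difference of the integrals by
\[
\frac c9\,\E\Big[\one_{\mathscr B}\,Q(1-\Sigma)\sum_{v\in\mathscr P}v\,Q(1-\Sigma+v)\Big]\le\frac c9\,Q(\tfrac13)Q(1)\,\PP(\mathscr B)<\frac{c\kappa_1}{5000}.
\]
Here we used $Q(\frac13)=\frac{79}9$ and $Q(1)=51$. The lemma follows from \eqref{crit}.
\end{proof}

\section{Proof of Lemma \ref{moment}}

In this section a \emph{mean} is an average over an arbitrary $x$-interval of length $U$. All bounds are uniform in the position of the interval. Put
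\[
P_v=\sum_{v(p)=v}p^{-1/2-it},\qquad X_j=\frac1L\sum_{T^{(j-1)\eta}<l\le T^{j\eta}}\frac{\Lambda(l)}{l^{1/2+it}}\,\widehat\varphi\Big(\frac{\log l}L\Big).
\]
Then $X=\sum_j(X_j+\overline{X_j})$, with $O(1)$ terms.

Consider a product of $O(1)$ polynomials $P_v$ and at most one $X_j$, of total length at most $H$. An integer up to $H$ has $O(1)$ prime factors exceeding $T^{\vartheta\eta}$, so it arises in $O(1)$ ways when the product is expanded. We also have
\[
\sum_{T^{\vartheta\eta}<p\le T}\frac1p\ll1,\qquad\sum_{l\le T}\frac{\Lambda(l)^2}{l}\ll L^2.
\]
Thus the coefficients of the product have bounded sum of squares. By the mean value theorem \cite{MV}, the product has bounded mean square.

For a finite multiset put $P_\Pi=\prod_{v\in\Pi}(1+|P_v|)$. We claim that there is a fixed $\varepsilon_0>0$ such that
\begin{equation}\label{extra}
(P_\Pi P_{\Pi'})^{2+2\varepsilon_0}\ \text{ has bounded mean}
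\end{equation}
whenever $\Pi$ and $\Pi'$ are admissible multisets of values $v(p)$.

To see this, note first that for admissible $\Pi$ the inequality $v/2+\sum_{v'\in\Pi,\,v'\ge v}v'\le1$ holds for every $v\in(0,1]$. It is trivial if the sum is empty, and otherwise we may increase $v$ to the least term of the sum. List the elements of $\Pi$ and $\Pi'$ together as $v_1\le\dots\le v_s$, where we may assume $1\le s\le2/\eta$. Adding the two inequalities gives
\[
v_j+\sum_{i\ge j}v_i\le2\qquad(1\le j\le s).
\]
Let $G_i=(1+|P_{v_i}|)^2$. Since $T^{2\vartheta}\le H$, the preceding paragraph shows that each $G_j\prod_{i\ge j}G_i$ has bounded mean.

Now put $Y_j=G_1\cdots G_j$, with $Y_0=1$, and $V=\max_jG_j/Y_{j-1}\ge1$. Then $Y_j\le VY_{j-1}^2$, whence $Y_s\le V^{2^s}$. It follows that
\[
Y_s^{1+2^{-s}}\le VY_s\le\sum_{j=1}^sG_j\prod_{i\ge j}G_i.
\]
This proves \eqref{extra} with $\varepsilon_0=2^{-2/\eta}$.

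Split $f$ into $O(1)$ pieces $f_{\Pi,\Pi'}$, according to $\Pi(m)=\Pi$ and $\Pi(n)=\Pi'$. Each piece is a constant multiple of a sum over tuples of distinct primes from prescribed ranges. Remove the distinctness by inclusion and exclusion. A block of two or more equal primes gives a factor $\ll\sum1/p\ll1$, and a single prime gives $P_v$ or $\overline{P_v}$. Hence
\[
f_{\Pi,\Pi'}\ll P_\Pi P_{\Pi'},
\]
and $|f|^{2+2\varepsilon_0}$ has bounded mean by \eqref{extra}. By Minkowski's inequality, so does $(k*|f|^2)^{1+\varepsilon_0}$.

It remains to treat $k*(X|f|^2)$. This is a sum of $O(1)$ terms
\begin{equation}\label{term}
k*\big(X_jf_{\Pi_1,\Pi_2}\overline{f_{\Pi_3,\Pi_4}}\big)
\end{equation}
and their conjugates. The bracket is a linear combination of the functions $(m_1m_4/lm_2m_3)^{it}$ with $\Pi(m_i)=\Pi_i$. Since $\widehat k$ is supported in $[-\eta,\eta]$, the term \eqref{term} vanishes unless $lm_2m_3\le T^\eta m_1m_4$ for at least one of these functions. In that case \eqref{size} and \eqref{len} give
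\[
j\eta+\vartheta\big(\Sigma(\Pi_2)+\Sigma(\Pi_3)\big)\le2\vartheta+3\eta<\theta,
\]
so $|X_j|P_{\Pi_2}P_{\Pi_3}$ has bounded mean square.

We apply \eqref{extra} to the remaining factor $P_{\Pi_1}P_{\Pi_4}$. By the inequalities of H\"older and Minkowski, the $r$-th power of the modulus of \eqref{term} has bounded mean, where $1/r=1/2+1/(2+2\varepsilon_0)$. As $1<r<1+\varepsilon_0$, this proves the lemma.\qed

\section{Proof of Lemma \ref{mean}}

Let $W\ge0$ be a fixed smooth bump function, translated and dilated so that it is supported in $J'$ and $\int W=U$. Since $W\ll1$, it suffices to show that $\int W\Psi\gg U$.

The function $\Psi$ is a sum of $T^{O(1)}$ bounded multiples of $(m_1n_2/lm_2n_1)^{\pm it}$. Here $m_1n_2\le T^{2\vartheta}$, and $l$ is $1$ or a prime power. If such a ratio is not $1$, its logarithm is $\gg T^{-2\vartheta}$ in absolute value. Because $2\vartheta<\theta$, repeated integration by parts shows that these terms are negligible. As $\widehat k(0)=1$, we are left with
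\begin{equation}\label{diag}
\frac1U\int W\Psi=S_1-(c-1)S_0+o(1),
\end{equation}
where
\[
S_0=\sum_{(m,n)=1}\frac{a(m)^2a(n)^2}{mn}
\]
and
\[
S_1=\frac2L\sum_l\frac{\Lambda(l)}{\sqrt l}\,\widehat\varphi\Big(\frac{\log l}L\Big)\sum_{\substack{m_1/n_1=lm_2/n_2\\(m_1,n_1)=(m_2,n_2)=1}}\frac{a(m_1)a(n_1)a(m_2)a(n_2)}{\sqrt{m_1n_1m_2n_2}}.
\]

Only $l=p$ and $l=p^2$ with $T^{\vartheta\eta}<p\le T^\vartheta$ can occur. The squares contribute $\ll\sum_{p>T^{\vartheta\eta}}p^{-2}=o(1)$. If $l=p$, then either $m_1=pm_2$ and $n_1=n_2$, or $m_1=m_2$ and $n_2=pn_1$. These two cases contribute equally. The coprimality conditions may be dropped, again at a cost $\ll\sum p^{-2}=o(1)$. Thus, with $A=\sum_ma(m)^2/m$,
\[
S_0=A^2+o(1),\qquad S_1=\frac{4A}L\sum_p\frac{\log p}p\,\widehat\varphi\Big(\frac{\log p}L\Big)\sum_m\frac{a(m)a(pm)}m+o(1).
\]

Let $\Pi^\eta$ be obtained from $\Pi$ by deleting the points not exceeding $\eta$ and rounding the others up to multiples of $\eta^2$. Each $m$ has at most $1/\eta$ prime factors, so Mertens' theorem gives, as $T\to\infty$,
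\[
A\to\sum_{j\ge0}\frac{9^j}{j!}\int_{(\eta,1]^j}q(\{v_1,\dots,v_j\}^\eta)^2\,\frac{dv_1\cdots dv_j}{v_1\cdots v_j}=\eta^{-9}\,\E\,q(\mathscr P^\eta)^2>0.
\]
The sum in $S_1$ is evaluated in the same way. We find that the right side of \eqref{diag} tends to a positive multiple of
\begin{equation}\label{limit}
12\vartheta\int_\eta^1\widehat\varphi(\vartheta v)\,\E\big[q(\mathscr P^\eta)\,q((\mathscr P\cup\{v\})^\eta)\big]dv-(c-1)\,\E\,q(\mathscr P^\eta)^2.
\end{equation}

Suppose that $\Pi$ has distinct points and finite sum. Rounding changes the sum by at most $\eta\Sigma(\Pi)$. As $\eta\to0$, the points above any fixed level eventually remain distinct after rounding. Since $\|\Pi\|\ge\Sigma(\Pi)$, it follows that $\Sigma(\Pi^\eta)\to\Sigma(\Pi)$ and $\|\Pi^\eta\|\to\|\Pi\|$.

The supremum defining $\|\mathscr P\|$ is either attained or equal to $\Sigma$. It is therefore one of countably many continuously distributed variables, and $\|\mathscr P\|\ne1$ almost surely. By Mecke's formula the same holds for $\mathscr P\cup\{v\}$, for almost all $v$.

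Now let $\eta\to0$, and then $\vartheta\uparrow\theta/2$ and $R\to\infty$. By dominated convergence, \eqref{limit} tends to the difference of the two sides in Lemma \ref{ratio}, which is positive. Hence \eqref{limit} is positive for some fixed $R$, $\vartheta$, $\eta$ satisfying \eqref{len}.\qed

\section{Proof of Lemma \ref{small}}

We first show that
\begin{equation}\label{E}
|E\cap J|=o(U).
\end{equation}
Fix a large $G$, and discard the points within $G$ of the ends of $J$. The remaining points within $c/2$ of an exceptional $x_\rho$ have measure $o(U)$. Any other $x\in E$ lies in a gap of length greater than $c$ between consecutive numbers $x_\rho$. The gaps of length in $(c,G]$ have $\delta(\gamma)>c$, so they cover a set of measure $o(GU)$.

If the gap is longer than $G$, then one of $[x,x+G/2]$ and $[x-G/2,x]$ contains no $x_\rho$. By the Riemann--von Mangoldt formula, $S(t)$ changes by at least $G/4$ across that interval. By Lemma \ref{quoted}(ii) such $x$ have measure $O(UG^{-2}\log G)$. Letting $T\to\infty$ and then $G\to\infty$ proves \eqref{E}.

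Since $K$ is a fixed probability density, \eqref{E} gives $\int_JK*\one_E=o(U)$. We have $0\le K*\one_E\le1$, so H\"older's inequality and Lemma \ref{moment} yield
\begin{equation}\label{E2}
\int_J\big(K*\one_E+1/L\big)|f|^2=o(U).
\end{equation}

Let $x\in J'$. In the convolution defining $\Psi(x)$, the range outside $J$ contributes $o(1)$, because $k$ decays rapidly and $X,f\ll T^{O(1)}$. Inside $J$ we use \eqref{point}. This gives
\begin{equation}\label{split}
\Psi(x)\le M(x)\Psi_1(x)+\Psi_2(x),
\end{equation}
where $\int_{J'}|\Psi_2|=o(U)$ by \eqref{E2}, and
\[
\Psi_1(x)=\int\frac{|f(u)|^2\,du}{(1+|x-u|)^2},\qquad M(x)=\sup_u\,(1+|x-u|)^2k(x-u)|N_1(u)|.
\]
Lemma \ref{moment} gives $\int_{J'}\Psi_1\ll U$. By \eqref{decay} and the decay of $k$, for every $B\ge2$,
\[
M(x)\ll_B\sum_{\rho\ \mathrm{exceptional}}\frac{e^{2\pi R|y_\rho|}}{(1+|x-x_\rho|)^B}.
\]
Choose $0<s<1$ with $4Rs<\theta-\frac12$, and take $B=4/s$. Since $u\mapsto u^s$ is subadditive,
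\[
\int_{J'}M(x)^sdx\ll\sum_{\rho\ \mathrm{exceptional}}e^{2\pi Rs|y_\rho|}\int_{J'}\frac{dx}{(1+|x-x_\rho|)^4}.
\]

The zeros with $x_\rho\notin J$ are at distance at least $U/3$ from $J'$, and they satisfy $e^{2\pi Rs|y_\rho|}\le T^{1/16}$. They therefore contribute $O(1)$. There are $o(U)$ exceptional zeros with $x_\rho\in J$, and by Cauchy's inequality and \eqref{selberg} these contribute $o(U)$.

Hence $M\to0$ in normalized measure on $J'$. As $\Psi_1$ has bounded mean, $M\Psi_1\to0$ in measure too. The lemma now follows from \eqref{split}.\qed

\section{Deduction of Theorems \ref{t1} and \ref{t2}}

We show that the conclusion of Theorem \ref{t2} holds for every $(\theta,C,c)$ satisfying \eqref{crit}. Fix the parameters as in Lemma \ref{mean}. If no $\kappa$ exists, then Lemma \ref{small} applies along some sequence $T\to\infty$. For each $\varepsilon>0$, H\"older's inequality and Lemma \ref{moment} then give
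\[
\int_{J'}\max(\Psi,0)\le\varepsilon U+\big|\{x\in J':\Psi(x)>\varepsilon\}\big|^{1-1/r}\Big(\int_J|\Psi|^r\Big)^{1/r}\le(\varepsilon+o(1))U.
\]
For small $\varepsilon$ this contradicts Lemma \ref{mean}.

It remains to check \eqref{crit}, which involves a single integral of an elementary function. Numerical integration gives the following bounds.
\[
\begin{array}{c|c|c|c|c}
\theta&C&c&I(\theta c,\theta C)&\frac{c-1}{6\theta c}+\frac1{5000}\\[2pt]\hline
1&4&3.1&>0.11325&<0.11311\\
1&2&3.3&>0.1168&<0.1164\\
1&2\pi&2.75&>0.1074&<0.1063\\
1&14&2&>0.0848&<0.0836\\
15/16&1&3.04&>0.1207&<0.1196
\end{array}
\]
In the first row, which is the closest, $I(3.1,4)=0.1133$ to four places. For comparison, the integrand there takes the values
\[
1,\ 0.7130,\ 0.4719,\ 0.2891,\ 0.1636,\ 0.0852,\ 0.0407,\ 0.0177,\ 0.0069,\ 0.0024,\ 0.0007
\]
at $v=0,0.05,\dots,0.5$. This proves Theorem \ref{t2}.

Under the hypothesis of Theorem \ref{t1}, only $o(T\log T)$ zeros with $T\le\gamma\le2T$ have $|\beta-\frac12|>4/\log T$. The first case of Theorem \ref{t2} then shows that $\delta(\gamma)>3.1$ for $\gg T\log T$ ordinates in $[T,2T]$, for all large $T$. This proves Theorem \ref{t1}.\qed

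\begin{thebibliography}{99}

\bibitem{BGST} S. A. C. Baluyot, D. A. Goldston, A. I. Suriajaya and C. L. Turnage-Butterbaugh, \emph{An unconditional Montgomery theorem for pair correlation of zeros of the Riemann zeta-function}, Acta Arith. \textbf{214} (2024).

\bibitem{B} H. M. Bui, \emph{Large gaps between consecutive zeros of the Riemann zeta-function}, J. Number Theory \textbf{131} (2011).

\bibitem{BM} H. M. Bui and M. B. Milinovich, \emph{Gaps between zeros of the Riemann zeta-function}, Quart. J. Math. \textbf{69} (2018).

\bibitem{CGGGH} J. B. Conrey, A. Ghosh, D. Goldston, S. M. Gonek and D. R. Heath-Brown, \emph{On the distribution of gaps between zeros of the zeta-function}, Quart. J. Math. \textbf{36} (1985).

\bibitem{CGG1} J. B. Conrey, A. Ghosh and S. M. Gonek, \emph{A note on gaps between zeros of the zeta function}, Bull. London Math. Soc. \textbf{16} (1984).

\bibitem{CGG2} J. B. Conrey, A. Ghosh and S. M. Gonek, \emph{Large gaps between zeros of the zeta-function}, Mathematika \textbf{33} (1986).

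\bibitem{DP} B. Durkan and A. Pearce-Crump, \emph{Small and large gaps between zeros of Dirichlet $L$-functions}, arXiv:2610.28527.

\bibitem{FW} S. Feng and X. Wu, \emph{On large spacing between consecutive zeros of the Riemann zeta-function}, J. Number Theory \textbf{133} (2013).

\bibitem{F} A. Fujii, \emph{On the distribution of the zeros of the Riemann zeta function in short intervals}, Bull. Amer. Math. Soc. \textbf{81} (1975).

\bibitem{GS} D. A. Goldston and A. I. Suriajaya, \emph{Zeta zeros in a narrow vertical box}, arXiv:2603.28104.

\bibitem{H} R. R. Hall, \emph{A new unconditional result about large spaces between zeta zeros}, Mathematika \textbf{52} (2005).

\bibitem{IK} H. Iwaniec and E. Kowalski, \emph{Analytic Number Theory}, Amer. Math. Soc., 2004.

\bibitem{LP} G. Last and M. Penrose, \emph{Lectures on the Poisson Process}, Cambridge University Press, 2017.

\bibitem{M} H. L. Montgomery, \emph{The pair correlation of zeros of the zeta function}, Proc. Sympos. Pure Math. \textbf{24} (1973).

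\bibitem{MO} H. L. Montgomery and A. M. Odlyzko, \emph{Gaps between zeros of the zeta function}, Topics in Classical Number Theory (Budapest, 1981), North-Holland, 1984.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Hilbert's inequality}, J. London Math. Soc. (2) \textbf{8} (1974).

\bibitem{Mu} J. Mueller, \emph{On the difference between consecutive zeros of the Riemann zeta function}, J. Number Theory \textbf{14} (1982).

\bibitem{Ng} N. Ng, \emph{Large gaps between the zeros of the Riemann zeta function}, J. Number Theory \textbf{128} (2008).

\bibitem{SS} A. Schinzel and G. Szekeres, \emph{Sur un probl\`eme de M. Paul Erd\H os}, Acta Sci. Math. (Szeged) \textbf{20} (1959).

\bibitem{S} A. Selberg, \emph{Contributions to the theory of the Riemann zeta-function}, Arch. Math. Naturvid. \textbf{48} (1946).

\bibitem{STT} A. Simoni\v c, T. S. Trudgian and C. L. Turnage-Butterbaugh, \emph{Some explicit and unconditional results on gaps between zeroes of the Riemann zeta-function}, Trans. Amer. Math. Soc. \textbf{375} (2022).

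\bibitem{T1} K.-M. Tsang, \emph{Some $\Omega$-theorems for the Riemann zeta-function}, Acta Arith. \textbf{46} (1986).

\bibitem{T2} K.-M. Tsang, \emph{The large values of the Riemann zeta-function}, Mathematika \textbf{40} (1993).

\end{thebibliography}
\end{document}
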